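# Cheeger's inequality for graph limits from the triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khetan and Mj proved that every connected graphon or graphing satisfies $h^2/8\le\lambda\le 2h$. We prove this in a few lines, for both objects at once. A function maps a random edge to an interval of the real line. Expansion says that, in $L^2$, this interval is closer to the median than a random vertex is. By the triangle inequality, the interval must be long. Two more lines give the stronger bound $\lambda\ge 1-\sqrt{1-h^2}$ and its analogue in every $L^p$.

## 1. Introduction

### The theorem

Let $I=[0,1]$. Graphons and graphings both come with a probability measure $\mu$ on $I$ and a finite symmetric *edge measure* $\eta$ on $I^2$ [Lo, Chapters 7 and 18].

* A *graphon* is a symmetric measurable function $W:I^2\to[0,1]$. Here $\mu$ is Lebesgue measure and $d\eta=W\,dx\,dy$.
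* A *graphing* is a Borel graph of bounded degree on $I$, together with a probability measure $\mu$ such that $\int_A\deg_B\,d\mu=\int_B\deg_A\,d\mu$ for all Borel sets $A,B$. Here $\deg_B(x)$ counts the neighbours of $x$ in $B$, and $\eta(A\times B)$ is the common value of the two integrals.

All sets and functions below are measurable. Put $\operatorname{vol}(A)=\eta(A\times I)$. The graphon or graphing is *connected* if $\eta(A\times A^c)>0$ whenever $0<\mu(A)<1$. Its Cheeger constant and the bottom of the spectrum of its Laplacian are defined in [KM] by

$$
h=\inf_{0<\mu(A)<1}\frac{\eta(A\times A^c)}{\min\{\operatorname{vol}(A),\operatorname{vol}(A^c)\}},
\qquad
\lambda=\inf_{f}\frac{\frac12\int_{I^2}(f(x)-f(y))^2\,d\eta}{\int_I f^2\,d\mathrm{vol}},
$$

where $f$ ranges over the nonzero elements of $L^2(\mathrm{vol})$ with $\int f\,d\mathrm{vol}=0$. The factor $\frac12$ counts each edge once. We exclude the case in which $\mu$ is a point mass, since both infima are then over the empty set.

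**Theorem 1** ([KM, Theorem 1.1]). *Every connected graphon and every connected graphing satisfies*

$$
\frac{h^2}{8}\le\lambda\le 2h .
$$

### Previous results

The lower bound goes back to Cheeger for manifolds, and to Dodziuk, Alon and Milman for graphs; see [Ch]. Khetan and Mj treat graphons and graphings separately. In each case they reduce to bounded functions, split into positive and negative parts, prove a co-area formula, and apply Cauchy–Schwarz.

Stronger bounds are known for reversible Markov chains on general state spaces, a setting that covers both objects. Lawler and Sokal [LS] proved $\lambda\ge h^2/2$. Chen and Wang [CW, (1.12)] proved $\lambda\ge1-\sqrt{1-h^2}$, which for finite graphs is in [Ch]. Zhang [Z] recently obtained $p$-Laplacian versions for graph limits using Choquet-type extensions.

The simplest earlier proof that I know is the random-threshold proof, presented by Spielman [Sp] following Trevisan; see also [BSS, Lemma 5.7]. Like the proofs in [LS, CW, KM], it applies a co-area identity to a squared function and then undoes the squaring by Cauchy–Schwarz.

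### What is new

The contribution is the proof in Section 2, which removes this squaring and unsquaring. It uses only the existence of a median, the triangle inequality in $L^2$, and the formula $\mathbb E T^2=\int_0^\infty 2t\,\mathbb P(T>t)\,dt$ for a random variable $T\ge0$. To my knowledge the argument is new.

Section 2 is the entire proof of Theorem 1. Section 3 compares it with the random-threshold proof. Section 4 shows that the same argument gives the bounds of Chen–Wang and Montenegro, and the optimal constant in $L^p$. I claim no priority for these constants.

## 2. Proof of Theorem 1

**Notation.** Let $(X,Y)$ be a random edge, with law $\eta/\eta(I^2)$. Then $(X,Y)$ and $(Y,X)$ have the same law, and each endpoint has law $\pi=\operatorname{vol}/\operatorname{vol}(I)$. Connectedness and $\pi\ll\mu$ show that $0<\mu(A)<1$ if and only if $0<\pi(A)<1$. The definitions therefore read

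$$
h=\inf_{0<\pi(A)\le 1/2}\mathbb P(Y\notin A\mid X\in A),
\qquad
\lambda=\inf_{f}\frac{\mathbb E(f(X)-f(Y))^2}{2\operatorname{Var}f(X)},
\tag{1}
$$

where $f$ now ranges over the nonconstant elements of $L^2(\pi)$. In particular $0\le h\le1$, and

$$
\mathbb P(X\in A,\ Y\in A)\le(1-h)\,\mathbb P(X\in A)\qquad\text{whenever }\pi(A)\le\tfrac12 .
\tag{2}
$$

Write $\|T\|=(\mathbb E T^2)^{1/2}$.

**Upper bound.** If $0<\pi(A)\le\frac12$, taking $f=\mathbf 1_A$ in (1) gives

$$
\lambda\le\frac{\mathbb P(X\in A,\ Y\notin A)}{\pi(A)\pi(A^c)}\le2\,\mathbb P(Y\notin A\mid X\in A).
$$

Hence $\lambda\le2h$.

**Lower bound.** Let $f\in L^2(\pi)$, and put $U=f(X)$ and $V=f(Y)$. Adding a constant to $f$ does not change the quotient in (1), so assume that $0$ is a median of $U$. Let

$$
D=\text{the distance from $0$ to the interval with endpoints $U$ and $V$}.
$$

For $t>0$, the sets $\{f>t\}$ and $\{f<-t\}$ each have $\pi$-measure at most $\frac12$. So (2) gives

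$$
\mathbb P(D>t)=\mathbb P(U>t,\,V>t)+\mathbb P(U<-t,\,V<-t)\le(1-h)\,\mathbb P(|U|>t).
\tag{3}
$$

Integrating against $2t\,dt$ yields $\|D\|^2\le(1-h)\|U\|^2$. Since $|U|\le D+|U-V|$, the triangle inequality gives

$$
\|U-V\|\ \ge\ \|U\|-\|D\|\ \ge\ \bigl(1-\sqrt{1-h}\,\bigr)\|U\|\ \ge\ \tfrac h2\,\|U\|.
$$

As $\|U\|^2\ge\operatorname{Var}U$, we conclude from (1) that $\lambda\ge h^2/8$. $\qquad\blacksquare$

## 3. Comparison with the random-threshold proof

Here is the earlier proof in the shortest form I know, with the same notation and the same median normalization. Introduce the signed square $\varphi(u)=u|u|$. This amounts to choosing a threshold $t$ with density proportional to $|t|$. Then

$$
\begin{aligned}
2h\|U\|^2
&\le 2\int_{\mathbb R}\mathbb P\bigl(\varphi(U)>t\ge\varphi(V)\bigr)\,dt
&&\text{(a) definition of $h$, tail formula}\\
&=\mathbb E\,|\varphi(U)-\varphi(V)|
&&\text{(b) co-area identity}\\
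&\le\mathbb E\bigl[\,|U-V|\,(|U|+|V|)\,\bigr]
&&\text{(c) factorization, by cases on signs}\\
&\le\|U-V\|\cdot\bigl\|\,|U|+|V|\,\bigr\|
&&\text{(d) Cauchy–Schwarz}\\
&\le2\,\|U-V\|\,\|U\|
&&\text{(e) triangle inequality.}
\end{aligned}
$$

This gives $\lambda\ge h^2/2$. The proof in Section 2 uses only the tools in (a) and (e), together with the evident bound $|U|\le D+|U-V|$. The function $\varphi$ and steps (b), (c), (d) are gone.

The saving comes from counting the edges that *stay inside* a level set, rather than those that leave it. The measure of the leaving edges integrates to the $L^1$ norm of a gradient, and $\varphi$, (c) and (d) are needed to get from $L^1$ to $L^2$. The measure of the staying edges is the tail probability of the single random variable $D$. A comparison of tails such as (3) compares all moments at once, so no change of exponent is needed.

Level sets are still used, in (3), and the triangle inequality in $L^2$ is of course a relative of Cauchy–Schwarz. What has been removed is the intermediate $L^1$ gradient inequality and its conversion to $L^2$. Theorem 2 below shows that this costs nothing in the constant.

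Two earlier ideas are related. Dinur and Steurer [DS, Lemma 4.5] express the analytic step in Cheeger's inequality as a lower bound for the expected minimum of two nonnegative random variables, which they prove by Cauchy–Schwarz. For $f\ge0$, our $D$ is the minimum of $U$ and $V$. Also, expressions of the form $(1-\sqrt{1-h})^2$ and $(\sqrt{1+h}-1)^2$ occur in bounds for *vertex* expansion, in the line of work of Bobkov, Houdré and Tetali [BHT] and Stoyanov; see [Mo, Section 4.2].

## 4. Sharp constants from the same argument

Nothing in this section is needed for Theorem 1. Let $(X,Y)$ be any *symmetric pair*: two random points of a measurable space such that $(X,Y)$ and $(Y,X)$ have the same law. Let $\pi$ be the law of $X$, assume that $0<\pi(A)<1$ for some $A$, and define $h$ and $\lambda$ by (1).

### Using both endpoints

Section 2 compared $D$ with one endpoint only. To use both, let $U,V$ be real numbers, let $D$ be as before, and put $S=D+|U-V|$. For $p\ge1$,

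$$
S^p+D^p\ge|U|^p+|V|^p .
\tag{4}
$$

Indeed, if $UV\ge0$ then $\{D,S\}=\{|U|,|V|\}$. Otherwise $D=0$ and $S=|U|+|V|$.

**Theorem 2.** *Let $1\le p<\infty$, and let $f\in L^p(\pi)$ have median $0$. Then*

$$
\|f(X)-f(Y)\|_p\ \ge\ \bigl((1+h)^{1/p}-(1-h)^{1/p}\bigr)\,\|f(X)\|_p .
\tag{5}
$$

*In particular $\lambda\ge1-\sqrt{1-h^2}\ge h^2/2$.*

*Proof.* Put $U=f(X)$ and $V=f(Y)$. Integrating (3) against $pt^{p-1}dt$ gives $\mathbb ED^p\le(1-h)\mathbb E|U|^p$. By (4), $\mathbb ES^p\ge(1+h)\mathbb E|U|^p$. Now $\|U-V\|_p\ge\|S\|_p-\|D\|_p$ gives (5). For $p=2$, half the square of the constant in (5) is $1-\sqrt{1-h^2}$. $\blacksquare$

**Optimality.** For every $p$ and every value of $h$ in $(0,1)$, the constant in (5) is the best possible among symmetric pairs.

To see this, fix $\theta\in(0,1)$ and put $r=(1-\theta)/(1+\theta)$. On $\{0,1,2,\dots\}$, give each of the pairs $(n,n+1)$ and $(n+1,n)$ weight $r^n$. Give $(0,0)$ a weight so large that $\pi(\{0\})>\frac12$ after normalization. Given $X=n\ge1$, we have $Y=n\mp1$ with probability $(1\pm\theta)/2$. A set $A$ with $\pi(A)\le\frac12$ avoids $0$, so by symmetry

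$$
\theta\,\pi(A)=\mathbb E[X-Y;\,X\in A]=\mathbb E[X-Y;\,X\in A,\,Y\notin A]\le\mathbb P(X\in A,\,Y\notin A).
$$

Equality holds for $A=\{1,2,\dots\}$, so $h=\theta$.

Take $f(0)=0$ and $f(n)=a^n$ for $n\ge1$, where $1<a<b:=r^{-1/p}$. As $a\uparrow b$, we have $\mathbb E|U|^p\to\infty$, while the contributions of $X\in\{0,1\}$ to $\mathbb E|U|^p$ and $\mathbb E|U-V|^p$ stay bounded. Hence

$$
\frac{\mathbb E|U-V|^p}{\mathbb E|U|^p}\longrightarrow
\frac{1-h}{2}(b-1)^p+\frac{1+h}{2}\Bigl(1-\frac1b\Bigr)^p
=\bigl((1+h)^{1/p}-(1-h)^{1/p}\bigr)^p .
$$

### The symmetric Cheeger constant

Let

$$
k=\inf_{0<\pi(A)<1}\frac{\mathbb P(X\in A,\,Y\notin A)}{\pi(A)\pi(A^c)},
$$

so that $h\le k\le2h\le2$. Lawler and Sokal [LS] proved $k^2/8\le\lambda\le k$. Montenegro [Mo, Section 4.1] used evolving sets to obtain the following improvement for finite chains. Our argument gives it on any space, once the median is replaced by an independent copy of $U$. An independent copy also appears in [LS].

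**Theorem 3.** *Every symmetric pair satisfies $k^2/4\le2-\sqrt{4-k^2}\le\lambda\le k$.*

*Proof.* The first inequality is elementary, and the last follows by taking $f=\mathbf 1_A$ in (1).

For the middle one, let $f\in L^2(\pi)$, $U=f(X)$, $V=f(Y)$ and $\sigma^2=\operatorname{Var}U$. Let $Z$ be a copy of $U$ independent of $(U,V)$, and let $D$ be the distance from $Z$ to the interval with endpoints $U$ and $V$. Thus

$$
D^2=(\min\{U,V\}-Z)_+^2+(Z-\max\{U,V\})_+^2 .
$$

Put $F(t)=\mathbb P(U\le t)$ and $G=1-F$. By the definition of $k$,

$$
\mathbb P(\min\{U,V\}>t)\le G(t)\bigl(1-kF(t)\bigr),\qquad
\mathbb P(\max\{U,V\}\le s)\le F(s)\bigl(1-kG(s)\bigr).
$$

The identity $(b-a)_+^2=2\iint_{s<t}\mathbf 1\{a\le s,\ b>t\}\,ds\,dt$ and independence give

$$
\sigma^2=\mathbb E(U-Z)_+^2=2\iint_{s<t}F(s)G(t)\,ds\,dt
$$

and

$$
\mathbb ED^2\le2\iint_{s<t}F(s)G(t)\bigl(2-kF(t)-kG(s)\bigr)\,ds\,dt\le(2-k)\sigma^2 .
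$$

The last step uses $F(t)+G(s)\ge1$ for $s<t$.

Put $S=D+|U-V|$. Applying (4) to $U-Z$ and $V-Z$ gives $\mathbb ES^2\ge4\sigma^2-\mathbb ED^2\ge(2+k)\sigma^2$. Therefore

$$
\|U-V\|\ge\|S\|-\|D\|\ge\bigl(\sqrt{2+k}-\sqrt{2-k}\,\bigr)\sigma .
$$

Squaring and using (1) completes the proof. $\blacksquare$
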